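\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm*}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Div}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgnbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\DR}{\operatorname{DR}_g(\mu)}
\newcommand{\lG}{\overline{\Gamma}}
\newcommand{\bx}{\mathbf{x}}
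\newcommand{\bz}{\mathbf{z}}

\title{The closure of double ramification loci via Laurent expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A double ramification locus consists of the smooth pointed curves on which a
given weighted sum of the marked points is a principal divisor. Benirschke
characterized the stable curves in its closure, using the moduli space of
multi-scale differentials and the boundary theory of linear subvarieties.

We give a short and elementary proof of his theorem that uses neither. The
conditions are necessary because a function on an annulus has two Laurent
expansions, one from each end, and these must agree. They are sufficient because
every node can be opened to an annulus carrying an explicit function with at most
three terms. No critical points are marked and no components are added to the
stable curve.
\end{abstract}

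\maketitle

\section{Introduction}

We work over $\CC$. A nonzero vector $\mu=(\mu_1,\ldots,\mu_n)\in\ZZ^n$ with
$\sum_k\mu_k=0$ determines a closed subvariety of the moduli space of smooth
pointed curves, the \emph{double ramification locus}
\[
\DR:=\Big\{(X,\bx)\,:\,\sum_{k=1}^n\mu_kx_k
\text{ is the divisor of a rational function on }X\Big\}\subseteq\Mgn .
\]
This paper is concerned with the closure of $\DR$ in $\Mgnbar$.

The corresponding problem for divisors of differentials and of $k$-differentials
was solved in \cite{BCGGM1,BCGGM2} in terms of twisted differentials on level
graphs. For rational functions the classical answer is given by the admissible
covers of \cite{HM}. It requires a search through nodal curves that stabilize to
the given one. A related smoothing criterion, for limit linear series of rank one
on metrized complexes, is proved in \cite{LM}. The double ramification cycle
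computed in \cite{JPPZ} is a different object, since it has extra contributions
supported in the boundary.

In \cite{Ben} Benirschke found a criterion that involves only the stable curve.
His proof, the only one we know of, replaces a function $f$ by the differential
$df$ and marks all critical points. This produces a linear subvariety of a stratum
of differentials. Its closure in the moduli space of multi-scale differentials
\cite{BCGGM3} is described by the results of \cite{BenLin,BDG}, and a further
argument is then needed to forget the critical points. Here we work with the
function itself and need none of these steps.

We begin with the notions from \cite{Ben} that appear in the statement.

\subsection*{Twistable rational functions}
Let $(X,\bx)$ be a stable pointed curve. Its dual graph $\Gamma$ has a vertex $v$
for each irreducible component $X_v$, an edge for each node and a leg for each
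marked point. We write $\widetilde X_v$ for the normalization of $X_v$. Whenever a
node is under discussion, $q_1\in\widetilde X_{v_1}$ and
$q_2\in\widetilde X_{v_2}$ are its two preimages, in either order, and $v_1=v_2$
is allowed. The point $x_k$ is a \emph{marked zero} if $\mu_k>0$ and a
\emph{marked pole} if $\mu_k<0$. The set of marked zeros is denoted by $\bz$. A
\emph{level graph} $\lG$ is the graph $\Gamma$ equipped with a function $\ell$
from its vertices to $\ZZ_{\le0}$.

\begin{definition}\label{def:twr}
A \emph{twistable rational function} of type $\mu$ compatible with $\lG$ is a
collection $f=(f_v)$ of nonconstant rational functions on the curves
$\widetilde X_v$ with the following properties.
\begin{enumerate}
\item For every $k$ we have $\ord_{x_k}f=\mu_k$, and every unmarked pole of $f$
lies over a node. If $X_v$ contains a marked zero, then every unmarked zero of
$f_v$ lies over a node as well.
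\item At every node, $\ord_{q_1}df_{v_1}+\ord_{q_2}df_{v_2}\ge-2$.
\item At every node, if $f_{v_2}$ has a pole at $q_2$, then
$\ell(v_1)>\ell(v_2)$.
\end{enumerate}
\end{definition}

\subsection*{The evaluation morphism}
For $i\le0$ let $\lG_{\le i}$ consist of the vertices of level at most $i$, the
edges between them and their legs. Identify each marked point with the free end of
its leg. The group
\[
L_{\le i}:=H_1(\lG_{\le i},\bz\cap\lG_{\le i};\ZZ)\subseteq H_1(\lG,\bz;\ZZ)
\]
is generated by the paths in $\lG_{\le i}$ that are closed or join two marked
zeros.

Let $f^{(i)}$ equal $f$ on the components of level $i$ and $0$ on the components
of lower level. To an edge $e$ of $\lG_{\le i}$, oriented from $v_1$ to $v_2$,
assign the number
\begin{equation}\label{eq:ev}
\ev_f^{(i)}(e):=f^{(i)}(q_1)-f^{(i)}(q_2).
\end{equation}
Both terms are finite by condition (3). Assigning $0$ to the legs and summing
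along paths gives the \emph{evaluation morphism} $\ev_f^{(i)}:L_{\le i}\to\CC$. In
other words, one draws the path on $X$, cuts it at the nodes, and adds up
$f(\text{end})-f(\text{start})$ over the pieces of level $i$.

\begin{mainthm*}[Benirschke \cite{Ben}]
For a stable curve $(X,\bx)\in\Mgnbar$ with dual graph $\Gamma$ the following are
equivalent.
\begin{enumerate}
\item[(A)] The curve $(X,\bx)$ lies in the closure of $\DR$.
\item[(B)] For some level graph $\lG$ on $\Gamma$ there is a twistable rational
function $f$ of type $\mu$ compatible with $\lG$ such that $\ev_f^{(i)}$ vanishes
on $L_{\le i}$ for every $i$.
\end{enumerate}
\end{mainthm*}

\begin{remark}[Conventions]
That the $f_v$ are nonconstant is implicit in \cite{Ben}, where the orders of
$df_v$ are used throughout. In \eqref{eq:ev} a node between two components of
level $i$ contributes the jump of $f$ across it. This is how the evaluation
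morphism is computed in \cite[Examples 6.2 and 6.5]{Ben}, and
Example~\ref{ex:hor} shows that these terms are needed. The theorem is stated in
\cite{Ben} under the standing assumption that no $\mu_k$ is zero. We also allow
$\mu_k=0$. In contrast to a side remark there, such a point $x_k$ is then not
included in $\bz$, since $f$ does not vanish at it.
\end{remark}

\subsection*{Outline of the proof}
Both implications come from one picture. In a family of curves over a disc with
coordinate $t$, a function looks near the component $X_v$ like
\[
c_v(t)+t^{-\ell(v)}f_v ,
\]
where $c_v(t)$ is constant on each fiber. In Section~\ref{sec:const} we observe
that the evaluation morphisms vanish exactly when the $c_v$ can be chosen to match
at the nodes. Section~\ref{sec:neck} contains two computations on the surface
$u_1u_2=t^m$. The first derives this matching, together with conditions (2) and
(3), from one identity between Laurent coefficients. The second is its converse.
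Section~\ref{sec:proof} applies them at every node. The last two sections contain
comments and examples and are not part of the proof.

Rescaling along components and smoothing by plumbing are familiar from
\cite{BCGGM1}. Laurent expansions on degenerating annuli are a standard tool, see
for example \cite{Wol}, and \cite{TT} treats the lifting problem for differentials
by local analysis on non-archimedean annuli followed by gluing. In \cite{RS}
rational functions on the contracted components of a stable map are obtained by
expanding in $t$. Our function on the annulus plays the role of the rational
bridges in \cite[Section 3]{Ben}, as we explain in Section~\ref{sec:compare}.

Apart from one-variable complex analysis we use cohomology and base change
\cite[III.12.9]{Har} and two basic facts on stable curves
\cite[Chapters X--XII]{ACG}. A one-parameter family of stable curves with smooth
general fiber has the local analytic equation $u_1u_2=t^m$, with $m\ge1$, at each
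node. A holomorphic family of stable pointed curves induces a continuous map from
its base to $\Mgnbar$.

\section{Matching constants and the evaluation morphism}\label{sec:const}

For a nonconstant meromorphic function $h$ near a point $q$, we define its
\emph{exponent} $a$ and its \emph{finite value} $\kappa$ at $q$ by
\[
a:=\ord_q dh+1,\qquad
\kappa:=\begin{cases}h(q)&\text{if $q$ is not a pole,}\\
0&\text{if $q$ is a pole.}\end{cases}
\]
Thus $a$ is the smallest nonzero exponent in the Laurent series of $h$ at $q$, and
$a<0$ exactly when $q$ is a pole. Extracting a root gives a local coordinate $w$
centered at $q$ with $h=\kappa+w^a$.

Let $f$ be a twistable rational function and put $s_v:=-\ell(v)\ge0$. At a node we
write $a_j$ and $\kappa_j$ for the exponent and the finite value of $f$ at $q_j$.
Condition (2) then reads $a_1+a_2\ge0$. We shorten the subscript $v_j$ to $j$.

\begin{definition}
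\emph{Matching constants} for $f$ are functions $c_v(t)$, holomorphic near $t=0$,
such that $c_v=0$ whenever $X_v$ contains a marked zero, and such that at every
node
\begin{equation}\label{eq:match}
c_1+t^{s_1}\kappa_1\equiv c_2+t^{s_2}\kappa_2 \pmod{t^{\min(s_1,s_2)+1}}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:const}
Matching constants for $f$ exist if and only if $\ev_f^{(i)}$ vanishes on
$L_{\le i}$ for every $i$.
\end{lemma}

\begin{proof}
Write $c_v=\sum_{i\le0}c_v^{(i)}t^{-i}$. At an edge $e$, the congruence
\eqref{eq:match} compares the coefficients of $t^{-i}$ for exactly those $i$ for
which $e$ belongs to $\lG_{\le i}$. For such $i$ it says
$c_1^{(i)}+f^{(i)}(q_1)=c_2^{(i)}+f^{(i)}(q_2)$, that is,
\begin{equation}\label{eq:cob}
\ev_f^{(i)}(e)=c_2^{(i)}-c_1^{(i)} .
\end{equation}
If matching constants exist, the right-hand sides sum to zero along any path in
$\lG_{\le i}$ that is closed or joins two marked zeros.

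Conversely, suppose that the evaluation morphisms vanish. In each connected
component of $\lG_{\le i}$ choose a base vertex, carrying a marked zero if
possible. For $v$ in this component let $c_v^{(i)}$ be the sum of $\ev_f^{(i)}(e)$
along a path in $\lG_{\le i}$ from the base vertex to $v$. By assumption this is
independent of the path, and it is zero if $v$ carries a marked zero. Equation
\eqref{eq:cob} holds by construction. Finally set $c_v^{(i)}=0$ for $i<\ell(v)$.
\end{proof}

\section{Functions on a neck}\label{sec:neck}

Let $\Delta$ be a small disc around $t=0$, which we shrink whenever necessary. For
an integer $m\ge1$ and a radius $r>0$ consider the \emph{neck}
\[
N_m:=\{(u_1,u_2,t)\,:\,u_1u_2=t^m,\ |u_1|\le r,\ |u_2|\le r,\ t\in\Delta\}.
\]
Its fiber over $t\neq0$ is an annulus, and its fiber over $0$ is a pair of discs
meeting in a node. Near the boundary $|u_j|=r$ we use $(u_j,t)$ as coordinates. A
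function is called holomorphic on $N_m$ if it is holomorphic on a neighborhood of
$N_m$ in the surface $u_1u_2=t^m$.

\begin{lemma}\label{lem:deg}
Let $F$ be holomorphic on $N_m$. Suppose that for $j=1,2$
\[
F=c_j(t)+t^{s_j}H_j(u_j,t)\qquad\text{near }|u_j|=r,
\]
where $s_j\ge0$, the functions $c_j$ and $H_j$ are holomorphic, and
$f_j:=H_j(\,\cdot\,,0)$ is nonconstant. Then $f_j$ extends meromorphically to
$|u_j|\le r$. The finite values $\kappa_j$ of the $f_j$ at the origin satisfy
\eqref{eq:match}, and their exponents $a_j$ there satisfy
\begin{equation}\label{eq:ineq}
-a_2m\le s_2-s_1\le a_1m .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ne0$ expand
$F=\sum_{k\in\ZZ}\alpha_k(t)u_1^k=\sum_{k\in\ZZ}\beta_k(t)u_2^k$. Since
$u_1u_2=t^m$,
\begin{equation}\label{eq:laurent}
\beta_{-k}=t^{km}\alpha_k .
\end{equation}
Let $k\ne0$. Cauchy's formula on the circle $|u_1|=r$ shows that
$t^{-s_1}\alpha_k$ is holomorphic on $\Delta$, and that its value at $0$ is the
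coefficient of $u_1^k$ in the Laurent series of $f_1$. Likewise
$t^{-s_2}\beta_{-k}$ is holomorphic. So if $u_1^k$ occurs in $f_1$, then
\[
s_1+km=\ord_{t=0}\beta_{-k}\ge s_2 .
\]
This bounds $k$ from below, hence $f_1$ extends meromorphically. Taking $k=a_1$
gives the second inequality in \eqref{eq:ineq}. Exchanging the indices gives the
extension of $f_2$ and the first inequality.

For $k=0$, Cauchy's formula and \eqref{eq:laurent} give
\[
c_1+t^{s_1}(\gamma_1+O(t))=\alpha_0=\beta_0=c_2+t^{s_2}(\gamma_2+O(t)),
\]
where $\gamma_j$ is the constant term of the Laurent series of $f_j$. If $a_j>0$,
then $\gamma_j=\kappa_j$. If $a_j<0$, then $s_j>\min(s_1,s_2)$ by \eqref{eq:ineq},
so both $t^{s_j}\gamma_j$ and $t^{s_j}\kappa_j$ vanish modulo
$t^{\min(s_1,s_2)+1}$. This proves \eqref{eq:match}.
\end{proof}

In the converse we prescribe the function at both ends of the neck, up to a small
change of coordinates.

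\begin{lemma}\label{lem:smooth}
Let $0\le s_1\le s_2$, $a_1>0$ and $a_2\ne0$ be integers with $a_1+a_2\ge0$. If
$a_2<0$, assume that $s_2-s_1$ is a positive multiple of $a_1-a_2$. Let $b_1(t)$
and $b_2(t)$ be holomorphic with $b_1\equiv b_2\pmod{t^{s_1+1}}$, and let $r>0$.
Then for some $m\ge1$ there is a holomorphic function $G$ on $N_m$ such that for
$j=1,2$
\[
G=b_j(t)+t^{s_j}\phi_j(u_j,t)^{a_j}\qquad\text{near }|u_j|=r,
\]
where $\phi_j$ is holomorphic and $\phi_j(u_j,0)=u_j$.
\end{lemma}

\begin{proof}
Put $\delta:=s_2-s_1$. If $a_2>0$ take $m:=\delta+1$. If $a_2<0$ take
$m:=2\delta/(a_1-a_2)$, so that $\delta$ is the average of $-a_2m$ and $a_1m$.

Suppose first that $a_1+a_2>0$. Then $-a_2m<\delta<a_1m$ in both cases. Set
\begin{equation}\label{eq:G}
G:=b_2+t^{s_1}u_1^{a_1}+t^{s_2}u_2^{a_2}.
\end{equation}
This is holomorphic on $N_m$, because for $a_2<0$ the last term equals
$t^{s_1+\delta+a_2m}u_1^{-a_2}$. The quotients
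$R_j:=(G-b_j)/(t^{s_j}u_j^{a_j})$ are
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=1+t^{-s_1}(b_2-b_1)\,u_1^{-a_1}+t^{\delta+a_2m}\,u_1^{-a_1-a_2},\\
R_2&=1+t^{a_1m-\delta}\,u_2^{-a_1-a_2}.
\end{aligned}
\end{equation}
If instead $a_1+a_2=0$, then $\delta=a_1m$ and the two monomials in \eqref{eq:G}
are equal. In this case we keep only one of them and set
$G:=b_2+t^{s_1}u_1^{a_1}$. Then \eqref{eq:R} holds with the last term of each line
omitted.

In all cases $R_j$ is holomorphic near $|u_j|=r$ and equals $1$ for $t=0$. So we
can take $\phi_j:=u_jR_j^{1/a_j}$, with the principal branch of the root.
\end{proof}

\section{The proof of the Main theorem}\label{sec:proof}

\begin{proof}[Proof that \textup{(A)} implies \textup{(B)}]
By normalizing a suitable curve in an \'etale chart of $\Mgnbar$, we obtain a
family $\pi:\calX\to T$ of stable pointed curves over a smooth connected algebraic
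curve, with fiber $(X,\bx)$ over a point $0$ and all other fibers in $\DR$. (If
$(X,\bx)\in\DR$, take a constant family.) We also write $x_k$ for the marked
sections. The line bundle $\calL=\calO_\calX(-\sum\mu_kx_k)$ is trivial on the
fibers over $T\setminus\{0\}$, so $\pi_*\calL$ has rank one by cohomology and base
change. Choose a nonzero section $F$ of $\pi_*\calL$ near $0$ and restrict the
family to a small disc $\Delta$ around $0$. Then $F$ is a meromorphic function on
$\calX$, holomorphic away from the marked poles. On each fiber $X_t$ with $t\ne0$
it is not identically zero, and therefore has divisor $\sum\mu_kx_k(t)$.

Let $X_v^\circ$ be the complement of the nodes in $X_v$. Near $X_v^\circ$ the map
$\pi$ is smooth. For any holomorphic $c_v(t)$, the function $F-c_v$ vanishes to
some finite order $s_v\ge0$ along $X_v^\circ$, since $F$ is nonconstant on the
nearby fibers. Thus near $X_v^\circ$ we can write
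\[
F=c_v(t)+t^{s_v}H_v,\qquad f_v:=H_v|_{X_v^\circ}\not\equiv0 .
\]
We choose $c_v$ as follows.
\begin{itemize}
\item If $X_v$ contains a marked zero or a marked pole, take $c_v=0$. Then $H_v$
has divisor $\sum\mu_kx_k$ near $X_v^\circ$, so $f_v$ has divisor
$\sum_{x_k\in X_v}\mu_kx_k\neq0$ on $X_v^\circ$.
\item Otherwise take $c_v=F\circ\sigma$, where $\sigma$ is a holomorphic section
of $\pi$ through a point of $X_v^\circ$. Then $f_v$ is holomorphic on $X_v^\circ$
and vanishes at $\sigma(0)$, so it is nonconstant. If $X_v$ contains marked points
with $\mu_k=0$, we then add a general constant multiple of $t^{s_v}$ to $c_v$.
This shifts $f_v$ by a constant and makes it nonzero at these points.
\end{itemize}
In both cases $f_v$ is nonconstant and satisfies condition (1). Put
$\ell(v):=-s_v$.

Each node has a neighborhood in $\calX$ that is a neck $N_m$ on which $F$ is
holomorphic, so Lemma~\ref{lem:deg} applies. It shows that $f_v$ is meromorphic at
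the preimages of the nodes, hence rational on $\widetilde X_v$. By \eqref{eq:ineq}
we have $a_1+a_2\ge0$, and $a_2<0$ forces $s_2>s_1$. These are conditions (2) and
(3). The lemma also gives \eqref{eq:match}, so the $c_v$ are matching constants.
By Lemma~\ref{lem:const} the evaluation morphisms vanish.
\end{proof}

\begin{proof}[Proof that \textup{(B)} implies \textup{(A)}]
Number the two preimages of each node so that $s_1\le s_2$. By condition (2) we
have $a_1+a_2\ge0$. By condition (3) we have $a_1>0$, and $s_1<s_2$ if $a_2<0$.
The conditions in (B) depend only on how $\ell$ orders the vertices, because
$\ev_f^{(i)}=0$ when no vertex has level $i$. After multiplying $\ell$ by a
positive integer, we may therefore assume that $a_1-a_2$ divides $s_2-s_1$ at
every node with $a_2<0$. Now choose matching constants by Lemma~\ref{lem:const},
and set
\[
F_v:=c_v(t)+t^{s_v}f_v\qquad\text{on }\widetilde X_v\times\Delta .
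\]

At each node choose coordinates $w_j$ centered at $q_j$ with
$f=\kappa_j+w_j^{a_j}$. Take $r$ so small that all the discs $|w_j|\le2r$ are
defined, pairwise disjoint and free of marked points. On these discs
\begin{equation}\label{eq:Fv}
F_{v_j}=b_j(t)+t^{s_j}w_j^{a_j},\qquad\text{where } b_j:=c_j+t^{s_j}\kappa_j ,
\end{equation}
and $b_1\equiv b_2\pmod{t^{s_1+1}}$ by \eqref{eq:match}. So for each node
Lemma~\ref{lem:smooth} provides a neck $N_m$ and functions $G,\phi_1,\phi_2$.

Since $\phi_j(\,\cdot\,,0)$ is the identity, for small $\Delta$ the map
\begin{equation}\label{eq:glue}
(u_j,t)\longmapsto(w_j,t)=(\phi_j(u_j,t),t)
\end{equation}
is a biholomorphism from a neighborhood of the boundary $|u_j|=r$ onto an open
subset of $\widetilde X_{v_j}\times\Delta$. In each fiber it takes the circle
$|u_j|=r$ to a Jordan curve around $q_j$ in the disc $|w_j|<2r$, and it takes the
side $|u_j|<r$ to the inside of this curve. Remove the insides of all these curves
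from $\bigsqcup_v\widetilde X_v\times\Delta$, and attach the necks along their
boundaries by \eqref{eq:glue}.

The result is a complex space $\calX$, proper over $\Delta$. Locally it is either
a product with $\Delta$ or the surface $u_1u_2=t^m$, so it is flat over $\Delta$.
The marked points give constant sections. For $t=0$ we have put back the discs that
we removed, joined at the nodes, so the central fiber is $(X,\bx)$. Hence $\calX$
is a family of stable pointed curves of genus $g$, and its fibers $X_t$ with
$t\ne0$ are smooth.

By \eqref{eq:Fv} and Lemma~\ref{lem:smooth}, the maps \eqref{eq:glue} identify $G$
with $F_{v_j}$. These functions therefore glue to a meromorphic function $F$ on
$\calX$. Fix $t\ne0$. The function $F|_{X_t}$ has no poles on the necks, and the
unmarked poles of the $f_v$ have been cut out. So its only poles are the marked
poles, where it has order $\mu_k$. It also has order $\mu_k$ at each marked zero,
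because $c_v=0$ on the component containing it. Hence
\[
\Div(F|_{X_t})\ge\sum_k\mu_kx_k .
\]
Both sides have degree zero, so they are equal. Thus $(X_t,\bx)\in\DR$ for all
$t\neq0$, and $(X,\bx)$ lies in the closure of $\DR$.
\end{proof}

\begin{remark}
The second half of the proof does not use the requirement on unmarked zeros in
condition (1). The Main theorem therefore remains true if this requirement is
dropped.
\end{remark}

\section{Exact differentials versus Laurent expansions}\label{sec:compare}

Formula \eqref{eq:G} shows what has become of the marked critical points of
\cite{Ben}. If $a_1+a_2>0$ and $t\ne0$ is small, the critical points of $G$ on the
annulus over $t$ are the solutions of
\[
a_1u_1^{a_1+a_2}=a_2t^{\delta+a_2m}.
\]
So the excess $a_1+a_2$ in condition (2) counts critical points that fall into the
node. Marking them forces a rational bridge to appear in the limit. In
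\cite[Section 3]{Ben} such bridges are inserted for one implication, and bridges
and rational tails are analyzed and contracted for the other. Because
Lemmas~\ref{lem:deg} and~\ref{lem:smooth} allow critical points on the neck, these
components never arise here.

Working with $df$ also requires control of all its periods near the boundary, so
that the smoothed differential is exact and has a primitive vanishing at every
marked zero. This is the role of \cite{BenLin,BDG}. When the functions themselves
are glued, only the choice of additive constants in Lemma~\ref{lem:const} remains.
On the other hand, the approach through differentials also yields smooth
compactifications of Hurwitz spaces \cite{BDG}. That is not part of the Main
theorem, and our one-parameter argument does not address it.

\section{Examples}

\begin{example}[A node within one level]\label{ex:hor}
Let $g=1$ and $\mu=(1,-1)$. Let $X$ be $\PP^1$ with the points $1$ and
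$\lambda\ne0,1,\infty$ identified, and put $x_1=0$ and $x_2=\infty$. The
coordinate function $f=z$ is twistable, and by \eqref{eq:ev} the loop of $\Gamma$
evaluates to $\pm(1-\lambda)\ne0$. This agrees with the fact that
$\operatorname{DR}_1(1,-1)$ is empty. If the jump of $f$ at the node were not
counted, (B) would hold and (A) would fail.
\end{example}

\begin{example}[Dollar curves]
Let $X$ consist of two smooth components $X_1$ and $X_2$ meeting in three nodes,
with $X_1$ of level $0$ and $X_2$ of lower level. At each of the three preimages
$q\in X_1$ of the nodes, \eqref{eq:match} says
\[
c_1(0)+f_1(q)=c_2(0).
\]
If both components contain a marked zero, then $c_1=c_2=0$, and the condition is
that the three points are zeros of $f_1$. Otherwise one of the constants is free,
and the condition is only that they lie in one fiber of $f_1$. These are the two
cases found for this level graph in \cite[Example 6.5]{Ben}.
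\end{example}

\begin{thebibliography}{BCGGM3}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268,
Springer, 2011.

\bibitem[BCGGM1]{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and
M.~M\"oller, \emph{Compactification of strata of Abelian differentials},
Duke Math. J. 167 (2018).

\bibitem[BCGGM2]{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and
M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem[BCGGM3]{BCGGM3} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and
M.~M\"oller, \emph{The moduli space of multi-scale differentials},
arXiv:1910.13492.

\bibitem[Ben1]{Ben} F.~Benirschke, \emph{The closure of double ramification loci
via strata of exact differentials}, Doc. Math. 27 (2022); arXiv:2012.07703.
Numbering refers to the arXiv version.

\bibitem[Ben2]{BenLin} F.~Benirschke, \emph{The boundary of linear subvarieties},
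J. Eur. Math. Soc. 25 (2023).

\bibitem[BDG]{BDG} F.~Benirschke, B.~Dozier and S.~Grushevsky,
\emph{Equations of linear subvarieties of strata of differentials},
Geom. Topol. 26 (2022); arXiv:2011.11664.

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the
moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in
Math. 52, Springer, 1977.

\bibitem[JPPZ]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Double ramification cycles on the moduli spaces of curves},
Publ. Math. Inst. Hautes \'Etudes Sci. 125 (2017).

\bibitem[LM]{LM} Y.~Luo and M.~Manjunath, \emph{Smoothing of limit linear series
of rank one on saturated metrized complexes of algebraic curves},
arXiv:1411.2325.

\bibitem[RS]{RS} F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing
stable maps}, arXiv:2407.01845.

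\bibitem[TT]{TT} M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for
differential forms on Berkovich curves}, arXiv:2005.01397.

\bibitem[Wol]{Wol} S.~A.~Wolpert, \emph{Infinitesimal deformations of nodal stable
curves}, arXiv:1204.3680.

\end{thebibliography}

\end{document}
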